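\documentclass[11pt]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tf}{\mathrm{tf}}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\PSL}{PSL}

\title{Star surgery and rational blow-down in closed simply connected 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a closed simply connected symplectic 4-manifold with a star surgery whose result is simply connected and cannot be reached from it by any sequence of symplectic rational blow-downs, blow-ups, blow-downs and deformations. The spheres to be blown down may lie anywhere in the manifold. A second star surgery along the same spheres gives a homeomorphic manifold with the same Seiberg--Witten invariants which is not deformation equivalent to the first. The obstruction counts pairs of pseudoholomorphic tori according to the fundamental group of their complement. We prove that a non-zero count survives every rational blow-down.
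\end{abstract}

\maketitle

\section{Introduction}

A rational blow-down replaces a neighborhood of a configuration of spheres in a 4-manifold by a rational homology ball \cite{FS1,P,SSW}, and it can be performed symplectically \cite{Sy,GS}. The star surgeries of Karakurt and Starkston \cite{KS} replace a star-shaped plumbing by an arbitrary convex filling of its boundary. Starkston \cite{St2} proved that infinitely many of these fillings cannot be obtained from the plumbing by rational blow-downs, in contrast with the case of linear plumbings \cite{BO}. Much more is now known about fillings of plumbing boundaries and other planar contact manifolds, see for example \cite{CP,PS,Ba}.

These results concern operations performed inside the filling. The surgeries were designed for building closed simply connected manifolds, and it is suggested in \cite{St2} that star surgery might produce manifolds which rational blow-down cannot. The local results do not settle this. A closed manifold has spheres outside of the plumbing, blowing up creates more, and there is no classification of them. The fundamental group gives no information, and the Seiberg--Witten invariants change by the same rule under both operations. We show that the two operations differ nevertheless.

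\begin{theorem}\label{thm:main}
There is a closed simply connected symplectic 4-manifold $X$, and a simply connected manifold $X'$ obtained from $X$ by one star surgery, such that no sequence of symplectic rational blow-downs, blow-ups, blow-downs and deformations carries $X$ to a manifold symplectomorphic to $X'$.
\end{theorem}

Rational blow-downs here include those of Fintushel--Stern, Park and Stipsicz--Szab\'o--Wahl. The theorem remains true if we also allow every star surgery whose filling has finite fundamental group.

A second problem raised in \cite{St2} is to understand the relationship between manifolds which come from different surgeries but share their known invariants. Fintushel and Stern distinguished certain manifolds with equal Seiberg--Witten invariants by passing to finite covers \cite{FS2}. Our obstruction works without covers.

\begin{theorem}\label{thm:sameSW}
There is a second star surgery $X''$ of $X$, along the same spheres, and a homeomorphism $X'\to X''$ which preserves the Seiberg--Witten invariants, such that $X'$ and $X''$ are not symplectic deformation equivalent.
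\end{theorem}

The idea is to keep a large fundamental group in the complement of two tori. Pseudoholomorphic tori move by isotopies as the almost complex structure varies, so Taubes' count of them \cite{T2} can be sorted by the group of the complement, much as fixed points are sorted into Nielsen classes. In general a rational blow-down destroys such tori, or creates new ones. We isolate two conditions on the group which prevent this from affecting our count. The first uses the Milnor--Wood inequality to keep spheres away from the tori. The second makes each torus essential in the complement of the other, so that neither can degenerate. A rational blow-down then leaves the largest torsion-free quotient of the group unchanged, whereas the star surgery associated to the dual Hesse arrangement can change it.

\section{Background: surgeries and pseudoholomorphic curves}

Let $D$ be a configuration of symplectic spheres, meeting positively and orthogonally according to the resolution graph of a rational surface singularity. By Gay and Stipsicz \cite{GS}, $D$ has arbitrarily small convex neighborhoods $P$, whose boundaries $Y$ are all transverse to one Liouville vector field defined near $D$ in its complement. A \emph{finite surgery} replaces $P$ by a convex filling $W$ of $Y$ with finite fundamental group. Up to deformation, the result does not depend on the size of $P$. Rational blow-downs are finite surgeries: the group is finite cyclic for linear graphs, and for the Milnor fibers of the remaining graphs see \cite{AW}. An ordinary blow-down is also a finite surgery. A \emph{descendant} of $X$ is a manifold obtained from $X$ by a sequence of finite surgeries, blow-ups, deformations and symplectomorphisms.

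For a group $H$, let $H^{\tf}$ denote its largest torsion-free quotient. Suppose $\widehat X$ is a finite surgery of $X$, and $C$ is a surface disjoint from $P$. By van Kampen's theorem,
\begin{equation}\label{eq:tf}
\pi_1(X\setminus C)^{\tf}=\pi_1(\widehat X\setminus C)^{\tf},
\end{equation}
with the identification induced by collapsing $P$ and $W$ to points. Since $b_1(P)=b_1(W)=0$, the group $H_2(X\setminus P)$ injects into both $H_2(X)$ and $H_2(\widehat X)$. Its image in $H_2(X)$ consists of the classes orthogonal to the spheres of $D$. We use the same name for such a class in $X$ and in $\widehat X$.

Write $K$ for the canonical class, and $\s_\omega+E$ for the canonical spin$^c$ structure twisted by the dual of $E\in H_2(X)$. We need three facts about manifolds with $b_2^+>1$.
\begin{enumerate}
\item[(S1)] If $\SW(\s_\omega+E)\neq0$, then $\omega(E)\leq K\cdot[\omega]$ \cite{T1}.
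\item[(S2)] Up to sign, $\SW(\s_\omega+E)$ is Taubes' Gromov invariant of $E$ \cite{T3}.
\item[(S3)] Suppose two manifolds differ by exchanging negative definite pieces with $b_1=0$ along a monopole L-space. Then spin$^c$ structures which agree outside of these pieces and have the same formal dimension have the same invariant \cite{M}.
\end{enumerate}
Links of rational singularities are L-spaces \cite{N,KLT}, and their fillings are negative definite \cite{OS}. Thus (S3) applies to finite surgeries, to blow-ups, and to the star surgeries below.

All almost complex structures are tame. A simple $J$-holomorphic curve $B$ whose domain has genus $g$ has index $2(g-1-K\cdot B)$. We call $J$ \emph{generic} if all simple closed curves are regular. For generic $J$, and also along a generic path since the index is even, every simple curve satisfies
\begin{equation}\label{eq:index}
K\cdot B\leq g-1 .
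\end{equation}
By the adjunction inequality, \eqref{eq:index} implies $B^2\geq g-1$, with equality only if $B$ is embedded. See \cite{MS} for these facts and for Gromov compactness.

We also use Zariski's lemma, which is linear algebra together with positivity of intersections. Suppose a connected $J$-holomorphic curve supports a combination of its irreducible components which has all coefficients positive and is orthogonal to every component. Then the intersection matrix is negative semidefinite, with kernel spanned by that combination.

\section{Counting interlocked tori}

In this section we define the count and show that it is a deformation invariant. Let $\mathcal H$ be the group of homeomorphisms of $\R$ which commute with the unit translation. It is torsion-free, and its translation number $\tau$ is a homogeneous quasimorphism of defect at most $1$. Call a subgroup isomorphic to $\Z^2$ \emph{isolated} if it is not a proper finite index subgroup of another abelian subgroup.

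\begin{definition}\label{def:interlocked}
Let $C_1,C_2$ be disjoint embedded symplectic tori of square zero in a closed symplectic 4-manifold $X$, with linearly independent real homology classes. They are \emph{interlocked} if the following hold whenever $\{i,j\}=\{1,2\}$.
\begin{enumerate}
\item[(a)] Some homomorphism $\pi_1(X\setminus C_i)\to\mathcal H$ sends the positive meridian of $C_i$ to an element with $\tau\geq2$.
\item[(b)] Some homomorphism from $\pi_1(X\setminus C_i)$ to a torsion-free group maps $\pi_1(C_j)$ isomorphically onto an isolated subgroup.
\end{enumerate}
The \emph{group} of the pair is $\pi_1(X\setminus(C_1\cup C_2))^{\tf}$.
\end{definition}

\begin{lemma}\label{l:avoid}
If a $J$-holomorphic interlocked pair represents $(A_1,A_2)$, then every $J$-holomorphic curve with domain of genus at most one is orthogonal to $A_1$ and $A_2$.
\end{lemma}

\begin{proof}
Otherwise the curve meets some $C_i$ at $k\geq1$ points of its domain, all with positive multiplicity. Deleting these points shows that a product of $k$ conjugates of positive powers of the meridian is a commutator in $\pi_1(X\setminus C_i)$. By (a) the image of this product in $\mathcal H$ has $\tau\geq2k-(k-1)\geq2$. But a commutator has $|\tau|\leq1$.
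\end{proof}

\begin{lemma}\label{l:compact}
Let $J_n\to J$, and let $(C_1^n,C_2^n)$ be $J_n$-holomorphic interlocked pairs representing $(A_1,A_2)$. Suppose they converge to $J$-holomorphic cycles with supports $Z_1,Z_2$. Assume that each irreducible component of $Z_1\cup Z_2$ is orthogonal to $A_1$ and $A_2$, and either has genus zero or satisfies \eqref{eq:index}. Then $(Z_1,Z_2)$ is an interlocked pair and the convergence is smooth.
\end{lemma}

\begin{proof}
Each $Z_i$ is connected. If they met, Zariski's lemma applied to $A_1+A_2$ would make $A_1$ and $A_2$ proportional. Hence they are disjoint. For large $n$ the torus $C_1^n$ lies in a small neighborhood of $Z_1$, and its inclusion is homotopic into $Z_1$ in the complement of $C_2^n$. Therefore the injective homomorphism on $\pi_1(C_1^n)$ given by (b) factors through $\pi_1(Z_1)$. In particular $\pi_1(Z_1)$ is not free, so some component $B$ of $Z_1$ has genus $g\geq1$.

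By \eqref{eq:index}, $B^2\geq g-1\geq0$. Zariski's lemma now forces $Z_1=B$ and $B^2=0$, so $B$ is an embedded torus. If it has multiplicity $m$ in the limit, then $\pi_1(C_1^n)$ has index $m$ in $\pi_1(B)$. The homomorphism in (b) is then injective on $\pi_1(B)$, and the isolation condition gives $m=1$. So there are no nodes or bubbles in the Gromov limit, and the convergence is smooth. The same applies to $Z_2$. The limiting pair is isotopic to $(C_1^n,C_2^n)$ for large $n$, so it is interlocked.
\end{proof}

Fix independent classes $A_1,A_2$ with $A_i\cdot A_j=K\cdot A_i=0$, and a group $\Gamma$. For generic $J$, let
\[
n(X;A_1,A_2;\Gamma)\in\Z/2
\]
be the number of $J$-holomorphic interlocked pairs which represent $(A_1,A_2)$ and have group isomorphic to $\Gamma$.

\begin{prop}\label{p:invariant}
There are finitely many such pairs, and $n(X;A_1,A_2;\Gamma)$ is independent of $J$. It is unchanged by deformations and by blow-ups.
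\end{prop}

\begin{proof}
Along a generic path $(\omega_t,J_t)$, the pairs of embedded $J_t$-holomorphic tori in the classes $(A_1,A_2)$ form a 1-manifold. The two tori of a pair are disjoint since $A_1\cdot A_2=0$. Being interlocked with group $\Gamma$ is preserved by isotopy, so it selects a union of components.

We claim this union is compact. The simple curves underlying a Gromov limit have genus at most one. By \eqref{eq:index}, $K$ is negative on the spheres and non-positive on the tori. As $K\cdot A_i=0$, there are no spheres, and the limit is a multiple of a single torus. That torus is orthogonal to $A_1$ and $A_2$, so Lemma \ref{l:compact} proves the claim. The same argument for a fixed generic $J$ gives finiteness. Invariance follows because a compact 1-manifold has an even number of boundary points.

For a blow-up at $x$, take $J$ integrable near $x$ and such that both $J$ and its lift are generic. The lift is tamed by the form of a small blow-up. No embedded torus in class $A_i$ passes through $x$, since its proper transform would violate \eqref{eq:index}. So the pairs in the two manifolds correspond, and their complements have the same fundamental groups.
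\end{proof}

\section{Interlocked tori and rational blow-down}

The goal of this section is to show that a non-zero count passes to all descendants. We make no assumption on the position of the spheres.

\begin{theorem}\label{thm:persist}
Suppose $n(X;A_1,A_2;\Gamma)\neq0$, and let $\widehat X$ be a finite surgery of $X$ along $D$. Then $A_1$ and $A_2$ are orthogonal to every sphere of $D$, and $n(\widehat X;A_1,A_2;\Gamma)\neq0$.
\end{theorem}

\begin{proof}
Call $J$ \emph{adapted} to $D$ if it is integrable near $D$, makes $D$ holomorphic, and makes every other simple closed curve regular. Such $J$ exist. Indeed, by negative definiteness a class supported on $D$ which pairs non-negatively with every sphere of $D$ has non-positive area. So every other closed curve leaves a fixed regular neighborhood of $D$, and it is enough to perturb $J$ outside of that neighborhood.

First we prove orthogonality. Let $S$ be one sphere of $D$, and take $J$ adapted to $S$ alone. Choose generic $J_n\to J$. By hypothesis there are $J_n$-holomorphic interlocked pairs representing $(A_1,A_2)$, and a Gromov limit gives
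\[
A_i=m_iS+\sum_k m_{ik}B_{ik},\qquad m_i\geq0,
\]
where the $B_{ik}$ are regular curves of genus at most one. Each $B_{ik}$ persists as a $J_n$-holomorphic curve for large $n$, so it is orthogonal to $A_1$ and $A_2$ by Lemma \ref{l:avoid}. Hence $0=A_j\cdot A_i=m_i\,A_j\cdot S$ for all $i,j$. If some $m_i$ is positive we are done. Otherwise Lemma \ref{l:compact} produces a $J$-holomorphic interlocked pair, and Lemma \ref{l:avoid} applies to $S$ itself.

Next take $J$ adapted to all of $D$. We show that it computes the count in $X$. For generic $J_n\to J$, every component of a limit of interlocked pairs is either a sphere of $D$ or a regular curve of genus at most one. We have just seen that both kinds are orthogonal to $A_1$ and $A_2$. So the pairs converge smoothly to $J$-holomorphic interlocked pairs by Lemma \ref{l:compact}. The set of $J$-holomorphic interlocked pairs in these classes is compact by Lemmas \ref{l:avoid} and \ref{l:compact}. Its members are regular, so it is finite and each member persists uniquely to $J_n$. Thus an odd number of them have group $\Gamma$. All of them are disjoint from $D$, by positivity of intersections.

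Now let $P_n$ be convex neighborhoods shrinking to $D$, and form $\widehat X_n=(X\setminus P_n)\cup W$ without changing $\omega$ outside of $P_n$. Extend $J|_{X\setminus P_n}$ to a generic $\widehat J_n$ by perturbing only inside $W$. By \eqref{eq:tf}, a pair outside of $P_n$ is interlocked in $X$ exactly when it is interlocked in $\widehat X_n$, and it has the same group in both. It remains to show that for large $n$ no $\widehat J_n$-holomorphic interlocked pair $(C_1^n,C_2^n)$ in the classes $(A_1,A_2)$ meets $W$.

Suppose that $C_1^n$ meets $W$ for infinitely many $n$. The parts of the $C_i^n$ outside of $W$ are $J$-holomorphic and have area at most $\omega(A_i)$. A subsequence converges on compact subsets of $X\setminus D$, as currents and as sets, to $J$-holomorphic cycles of finite area \cite{T4}. Since $J$ is integrable near $D$, these extend by Bishop's theorem \cite{Bi} to closed cycles $\sum_k m_{ik}B_{ik}$ in $X$. Pairing with closed forms which vanish near $D$ shows that
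\[
A_i=\sum_k m_{ik}B_{ik}+\sum_l d_{il}S_l
\]
in real homology, where the $S_l$ are the spheres of $D$. The first sum is not empty, because $A_i$ is non-zero and orthogonal to the negative definite configuration $D$. For the same reason, all $d_{il}$ are positive if some $B_{ik}$ meets $D$, and all vanish otherwise. Let $Z_i$ be the support of the right hand side. Its image in $X/D$ is the Hausdorff limit of the images of the connected sets $C_i^n$. So $Z_i$ is connected, and $Z_1\supset D$.

Each $A_j$ is represented by an embedded $J$-holomorphic torus of square zero, so $A_j\cdot B_{ik}\geq0$. Since $A_j\cdot A_i=0$, all of these numbers vanish. Zariski's lemma therefore shows that $Z_1$ and $Z_2$ are disjoint. It also shows that every component of the reducible curve $Z_1$ has negative square. By \eqref{eq:index} every $B_{1k}$ has genus zero, and so $\pi_1(Z_1)$ is free.

For large $n$, the torus $C_2^n$ is close to $Z_2$ and hence misses $W$. After collapsing $W$ to a point, $C_1^n$ is close to $Z_1/D$, whose fundamental group is also free. By \eqref{eq:tf}, the map
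\[
\pi_1(C_1^n)\longrightarrow\pi_1(\widehat X_n\setminus C_2^n)^{\tf}
\]
factors through a free group. This contradicts condition (b).
\end{proof}

\section{A star surgery which no sequence of rational blow-downs can reproduce}

From now on $P$ is the star-shaped plumbing with a central sphere of square $-10$ and nine arms, each consisting of two spheres of square $-2$. The following statement contains Theorems \ref{thm:main} and \ref{thm:sameSW}.

\begin{theorem}\label{thm:precise}
There is a closed simply connected symplectic 4-manifold $X$ containing $P$, with two simply connected star surgeries $X'$ and $X''$ along $P$, such that $X'$ is a descendant of neither $X$ nor $X''$. There is a homeomorphism $X'\to X''$ which preserves the Seiberg--Witten invariants.
\end{theorem}

We first describe the filling. We then design a group, realize it in the complement of two tori, and compute the counts.

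\subsection{The dual Hesse filling}

The dual Hesse arrangement has nine lines and twelve triple points, with four points on each line and no other intersections. Let $R$ be the blow-up of $\CP$ at these points, let $L_1,\dots,L_9$ be the proper transforms of the lines, and let $L_0$ be a generic line. The $L_i$ with $i\geq1$ are disjoint $(-3)$-spheres, and $L_0\cup\dots\cup L_9$ is the cap dual to $P$. Its exterior $W$ is a convex filling of $Y=\partial P$ \cite{St1,PS}.

The pencil through a generic point of $L_0$ makes $W$ a Lefschetz fibration whose fiber $\Sigma$ is a disk with nine holes. It has twelve vanishing cycles $c_k$, each enclosing the three holes of a triple point. The star surgery is the monodromy substitution \cite{GM,KS}
\begin{equation}\label{eq:relation}
t_{\delta_0}t_{\delta_1}^3\cdots t_{\delta_9}^3=t_{c_1}\cdots t_{c_{12}},
\end{equation}
where $t_c$ is the positive Dehn twist about $c$, the curve $\delta_0$ is parallel to the outer boundary, and the other $\delta_i$ are parallel to the holes. The left side is central. So any mapping class $\beta$ of $\Sigma$ which fixes the boundary gives another star surgery, with vanishing cycles $\beta(c_k)$.

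\begin{lemma}\label{l:hesse}
There is a surjection $\sigma$ from $\pi_1(W)$ onto a finitely presented torsion-free group $\Lambda$ which surjects onto $\Z/3$. Moreover, for some $\beta$ the quotient of $\Lambda$ by the normal closure of the elements $\sigma(\beta(c_k))$ is generated by torsion elements.
\end{lemma}

\begin{proof}
We use the classical relation between this arrangement and an abelian surface. Since $\sum_{i\geq1}L_i=-3K_R$, there is a cyclic triple cover of $R$ branched along these curves. It has Euler characteristic $9$, and its canonical divisor is the sum of the nine ramification curves, each of square $-1$. Blowing them down gives an abelian surface, on which $\Z/3$ acts with nine isolated fixed points.

Put $U=R\setminus\bigcup_{i\geq1}L_i$. Then $\pi_1(U)=\Z^4\rtimes\Z/3$. The universal cover of $U$ is the complement of a discrete set in $\mathbb C^2$, so $\pi_2(U)=0$. Let $\Lambda$ be the fundamental group of the circle bundle of $\mathcal O(L_0)|_U$. It is a central extension of $\pi_1(U)$ by an infinite cyclic group $\langle h\rangle$. The section vanishing on $L_0$ defines $\sigma$, which is onto because the meridian of $L_0$ maps to $h^{\pm1}$.

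A torsion element of $\pi_1(U)$ has a fixed point in $\mathbb C^2$, so it is conjugate into the group $\Z/3$ of the lens space surrounding some $L_i$. As $L_0\cdot L_i=1$, the Euler class of the circle bundle generates the second cohomology of this lens space. So the preimage of $\Z/3$ in $\Lambda$ is infinite cyclic, and $\Lambda$ is torsion-free.

Every non-trivial normal subgroup of $\Lambda$ contains a non-zero power of $h$. Indeed, an element with non-trivial image in $\Z/3$ has such a power as its cube. An element over a non-zero vector of $\Z^4$ has such a power as a commutator, because $L_0$ gives a class of positive square on the abelian surface. Now $\Lambda$ is generated by meridians of $L_1,\dots,L_9$, whose cubes lie in $\langle h\rangle$. So every proper quotient of $\Lambda$ is generated by torsion.

It remains to find $\beta$ and $k$ with $\sigma(\beta(c_k))\neq1$. If there were none, $\sigma$ would kill every simple closed curve enclosing exactly the holes of a triple point. Let $m,m'$ be two members of a geometric basis of $\pi_1(\Sigma)$. After exchanging them if necessary, they occur in a geometric basis beginning $m_1,m_2,m,m'$, where the first three holes form a triple point. Then $\sigma$ kills both $m_1m_2m$ and its image under the twist about the curve $mm'$. This says that $\sigma(m)$ and $\sigma(m')$ commute. So $\Lambda$ would be abelian, which it is not.
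\end{proof}

Fix such a $\beta$.

\subsection{The group}

Let $\Pi\subset\widetilde{\PSL}_2(\R)\subset\mathcal H$ be the preimage of the $(2,3,7)$ triangle group, which is the fundamental group of the Brieskorn sphere $\Sigma(2,3,7)$. It is perfect and torsion-free, and it surjects onto the finite group $\Phi=\PSL_2(\mathbb F_7)$. It is normally generated by one element $w$, since $\Sigma(2,3,7)$ is a surgery on a knot. We will repeatedly use that a perfect group becomes trivial when a normal generator is made central. In particular we may multiply $w$ by a central translation and assume $\tau(w)\geq2$.

The next lemma is a variant of Rabin's embedding construction \cite{R}.

\begin{lemma}\label{l:embed}
Let $H$ be finitely presented and torsion-free, and let $\chi\colon H\to\Phi$ be a homomorphism. Then $H$ embeds in a finitely presented perfect torsion-free group $\Omega_H$, normally generated by one element $w_H$, to which $\chi$ extends. Isolated subgroups of $H$ remain isolated in $\Omega_H$.
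\end{lemma}

\begin{proof}
Let $g_1,\dots,g_r$ generate $H$, and extend $\chi$ to $H*\langle u,v\rangle$ by sending the free generators $u,v$ to $1$. The elements
\[
u,\qquad v^2uv^{-1},\qquad g_jv^{-j}uv^{j}\quad(1\leq j\leq r)
\]
normally generate this group. They freely generate a free subgroup, since their images in $\langle u,v\rangle$ do. By the ping-pong lemma, $\Pi$ contains a basis of a free subgroup with any prescribed images in $\Phi$. Choose one whose images agree with those of the elements above, and amalgamate $\Pi$ with $H*\langle u,v\rangle$ along these two free groups.

The amalgam $\Omega_H$ is torsion-free and $\chi$ extends to it. It is normally generated by $\Pi$, so it is perfect and normally generated by $w$. A copy of $\Z^2$ in $H$ fixes exactly one vertex of the Bass--Serre tree, since edge groups are free. Any finite index overgroup fixes the same vertex. The same argument for the free product puts that overgroup in $H$.
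\end{proof}

Apply the lemma to $\Lambda$, with $\chi\colon\Lambda\to\Z/3\subset\Phi$, to obtain $\Omega_\Lambda$.

Next let $\langle a,b\rangle$ be the integral Heisenberg group, with center generated by $\mu=[a,b]$. Let $z$ act on it by inverting $a$ and fixing $b$, so that it inverts $\mu$. Set
\[
Q=\langle\theta\rangle\times\big(\langle a,b\rangle\rtimes\langle z\rangle\big),
\]
with $\theta$ and $z$ of infinite order. The subgroup $\langle\theta,\mu\rangle$ is normal with torsion-free quotient, so it is isolated. Form $\Omega_Q$ using the trivial $\chi$, and define
\[
\Omega^*=\big\langle\,\Omega_Q,\ c\ \big|\ [c,\theta]=[c,a]=[c,b]=1,\ zcz^{-1}=c^{-1}\big\rangle .
\]
For every integer $p$ there is a retraction $r_p\colon\Omega^*\to\Omega_Q$ with $r_p(c)=\mu^{-p}$. Our group is
\[
G=G_1\times G_2\times\Omega_\Lambda,\qquad G_1=G_2=\Pi\times\Omega^*.
\]
It is finitely presented with finite abelianization. A subscript $i$ on an element will place it in $G_i$, and we write $y_i=(w,w_Q)\in G_i$.

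Let $\Z^2\times F_2$ have generators $\theta,\gamma$ in the first factor and $a,b$ in the second. Define $\psi_1,\psi_2\colon\Z^2\times F_2\to G$ by
\[
\psi_1(\theta,\gamma,a,b)=(\theta_2,\ y_1c_2w_\Lambda,\ a_2,\ b_2),\qquad
\psi_2(\theta,\gamma,a,b)=(\theta_1,\ y_2c_1,\ a_1,\ b_1).
\]
Put $s_i=\psi_i([a,b]^p\gamma)$.

\begin{lemma}\label{l:kill}
For every $p$, the elements $s_1,s_2$ normally generate $G$.
\end{lemma}

\begin{proof}
Killing an element of a direct product makes each of its coordinates central. So in the quotient both copies of $w$, both copies of $w_Q$, and $w_\Lambda$ are central. Hence both copies of $\Pi$ and of $\Omega_Q$ die, and so does $\Omega_\Lambda$. What remains is generated by $c_2=s_1$ and $c_1=s_2$.
\end{proof}

\subsection{Realizing the group}

\begin{prop}\label{p:realize}
There is a closed symplectic 4-manifold containing $P$ and two symplectic tori $T_1,T_2$ of square zero, all three disjoint, with the following properties. Let $N$ be the exterior of the tori, and let $N'$ and $N''$ be its star surgeries with vanishing cycles $c_k$ and $\beta(c_k)$ respectively.
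\begin{enumerate}
\item We have $\pi_1(N')=G$. In a suitable framing, an oriented basis $\theta,\gamma$ of $T_i$ and its positive meridian $\mu$ represent $\psi_i(\theta)$, $\psi_i(\gamma)$ and $\psi_i([a,b])$.
\item The groups $\pi_1(N)$ and $\pi_1(N'')$ are the quotients of $G$ by the normal closures of $\Lambda$ and of the $\sigma(\beta(c_k))$ respectively, with the induced peripheral elements.
\end{enumerate}
\end{prop}

\begin{proof}
The construction follows the methods of Gompf \cite{G1} and of \cite{ABKP}, and uses a building block familiar from \cite{BK}.

Give $T^4$ circle coordinates $\theta,\gamma,a,b$ and the form $d\theta\wedge da+d\gamma\wedge db+d\theta\wedge d\gamma$. Smooth the union of a $(\theta,a)$-torus and a $(\gamma,b)$-torus, and blow up one point of it. This gives a symplectic surface $\Theta$ of genus two and square $+1$. It is disjoint from a symplectic $(\theta,\gamma)$-torus $T$. The complement of $T$ has group $\Z^2\times F_2$, and we name the generators $a,b$ so that the positive meridian is $[a,b]$. The map $\iota\colon\pi_1(\Theta)\to\Z^2\times F_2$ is onto, and the exceptional sphere kills the meridian of $\Theta$.

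Next we build a closed surface $F$ and a surjection $\rho\colon\pi_1(F)\to G$. Begin with the connected sum of the following surfaces, on each of which we specify $\rho$.
\begin{itemize}
\item The double of $\Sigma$, with the sum taken in the mirror half. Here $\rho$ is the fold map followed by $\pi_1(\Sigma)\to\pi_1(W)\to\Lambda\subset G$.
\item Two copies $\Theta_1,\Theta_2$ of $\Theta$, with $\rho=\psi_i\circ\iota$.
\item One torus for each generator of $G$. One circle maps to that generator and the other to $1$.
\end{itemize}
The kernel is normally generated by finitely many words. Draw them as immersed curves whose double points lie in a small disk around the base point, away from $\Sigma$ and the $\Theta_i$. Remove each double point by adding a handle. Add three more handles, forming a subsurface $F'$ which misses all curves chosen so far. Let $\rho$ be trivial on all of the new handles. On the resulting surface $F$, the kernel of $\rho$ is normally generated by simple closed curves $e_1,\dots,e_m$, each inside $F'$ or disjoint from it. We include among them the two curves which cut off $\Theta_1$ and $\Theta_2$.

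Mark a small disk in $F$ away from all of these curves and subsurfaces. Let $e$ be one of the $e_l$ or $c_k$. It lies in a connected subsurface of genus at least three which misses the marked disk and on which $\rho$ is trivial: take a neighborhood of $F'$, $e$ and, if needed, an arc between them. The mapping class group of such a subsurface is perfect \cite{Ko}, and it preserves $\rho$. So
\[
t_{c_1}\cdots t_{c_{12}}\,t_{e_1}\cdots t_{e_m}
\]
is a product of commutators of mapping classes which preserve $\rho$ and fix the marked disk. This relation defines a Lefschetz fibration $M'$ over a closed surface of some genus $g$, with a section of square zero. The quotient of $\pi_1(M')$ by the normal closure of the group of the section is $G$.

Replacing the first twelve twists by the left side of \eqref{eq:relation} gives a fibration $M$, and replacing them by the $t_{\beta(c_k)}$ gives $M''$. The corresponding groups are the quotients of $G$ listed in (2), because the $e_l$ already normally generate $\ker\rho$.

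In $M$, put all of the disjoint vanishing cycles $\delta_i$ into one singular fiber, which then contains the spheres of $P$. Two other singular fibers contain $\Theta_1$ and $\Theta_2$ as components of square $-1$. By \cite{G2} there is a symplectic form making the section and all fiber components symplectic. The section, $\Theta_1$, $\Theta_2$ and $P$ are disjoint.

Finally take three symplectic sums \cite{G1}, rescaling the new summands to match areas. Along the section, sum with a curve of bidegree $(2,g+1)$ in $S^2\times S^2$, blown up until its square is zero. This curve has simply connected complement, so the effect is to kill the group of the section. Along each $\Theta_i$, sum with a copy of the blown up $T^4$, and let $T_i$ be the copy of $T$. In the complement of $T_i$, this amalgamates the group with $\Z^2\times F_2$ over $\pi_1(\Theta_i)$. As $\iota$ is onto and $\rho=\psi_i\circ\iota$ there, the group is unchanged and $\Z^2\times F_2$ maps to it by $\psi_i$. The same sums applied to $M'$ and $M''$ give the two star surgeries.
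\end{proof}

\subsection{Closing up}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
We fill in $N$, $N'$ and $N''$ by logarithmic transforms of a large odd multiplicity $p$. Near $T_i$ write
\[
\omega=\alpha_i\,d\theta\wedge d\gamma+dt\wedge d\mu ,
\]
where $\alpha_i>0$, the angles $\theta,\gamma,\mu$ lie in $\R/\Z$, and $t\geq0$ is the area coordinate of the normal disk. Since $G$ has finite abelianization and $Y$ is a rational homology sphere, $H_1(N\setminus P;\R)=0$. By duality, the forms $\alpha_i\,d\theta\wedge d\mu$ extend to a closed form $\eta$ on the complement of the tori which vanishes near $P$. For large $p$ the form $\omega_p=\omega-\eta/p$ is symplectic.

Under the $p$-fold covering given by $\mu=p\phi$ and $\gamma=\gamma'+\phi$, this form becomes $\alpha_i\,d\theta\wedge d\gamma'+p\,dt\wedge d\phi$. It therefore extends across $t=0$ over
\[
V_i=(T^2\times D^2)/(\Z/p),\qquad(\gamma',\phi)\sim(\gamma'-1/p,\ \phi+1/p).
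\]
The core $C_i$ of $V_i$ is a symplectic torus of area $\alpha_i/p$. Its meridian is $\mu^p\gamma$, and its fundamental group is generated by $\theta$ and $\mu$. Let $X$, $X'$ and $X''$ be the closed manifolds obtained in this way. Then $X'$ and $X''$ are star surgeries of $X$, and all three are simply connected by Lemma \ref{l:kill}. The exterior of $V_1\cup V_2$ has $b_1=0$, so the Mayer--Vietoris sequence shows that the classes $A_i=[C_i]$ are independent. They span an isotropic plane, so $b_2^+>1$.

The pair $(C_1,C_2)$ is interlocked in all three manifolds. Indeed, the projection $G\to G_2=\Pi\times\Omega^*$ is defined on the group of each exterior, and it sends $s_1$ to $(1,\mu^pc)$ and $s_2$ to $(w,w_Q)$. Its first coordinate kills $s_1$ and verifies (a) for $C_2$. Its second coordinate, followed by $r_p$, kills $s_1$ and maps $\pi_1(C_1)$ isomorphically onto the isolated subgroup $\langle\theta,\mu\rangle$ of $\Omega_Q$. This verifies (b). The projection to $G_1$ handles the other ordering.

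Let $\Gamma$, $\Gamma'$ and $\Gamma''$ be the groups of the pair in $X$, $X'$ and $X''$. Then $\Gamma'=G^{\tf}$. By Proposition \ref{p:realize} and Lemma \ref{l:hesse}, $\Gamma$ and $\Gamma''$ are quotients of $\Gamma'$ in which $\Lambda$ dies. But $\Lambda$ survives under $\Gamma'\to\Omega_\Lambda\to\Phi$. So the finite set of homomorphisms $\Gamma'\to\Phi$ is strictly larger than the corresponding set for $\Gamma$ or $\Gamma''$, and
\begin{equation}\label{eq:different}
\Gamma\not\cong\Gamma',\qquad\Gamma''\not\cong\Gamma'.
\end{equation}

Next we find all curves of small area. On $V_i$ take the quotient of a product complex structure which is invariant under rotation of $D^2$. Outside of a fixed smaller range of $t$, let the structure on $D^2$ be pulled back from a fixed one on the $(t,\mu)$-disk. In each of the three manifolds, extend this to a tame $J_p$ so that $(\omega_p,J_p)$ converges smoothly, as $p\to\infty$, on a fixed neighborhood of the exterior of $V_1\cup V_2$. By monotonicity there is an $\hbar>0$, independent of $p$, such that every closed curve meeting the exterior has area at least $\hbar$. We may assume $\hbar<\min\alpha_i$. A connected closed curve inside $V_i$ lies in a fiber of the holomorphic projection to the disk, and all fibers except $C_i$ have area $\alpha_i$. We conclude:
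\begin{equation}\label{eq:small}
\text{every $J_p$-holomorphic cycle of area less than $\hbar$ is supported on $C_1\cup C_2$.}
\end{equation}

The canonical class of $X'$ is represented by a fixed surface in $N'$ together with $(p-1)(C_1+C_2)$. Hence $K_{X'}\cdot[\omega_p]\leq\kappa$ for a constant $\kappa$ independent of $p$. Choose a positive integer $q>\kappa/\hbar$, and then fix $p$ so large that $q\alpha_i/p<\hbar$ for $i=1,2$. In particular $q<p$.

The normal bundle of $C_i$ is flat of odd order $p$. It has no holomorphic sections on any unbranched cover of degree at most $q$, or after twisting by a flat bundle of order two. So $C_i$ and these covers are non-degenerate, and its $q$-fold cover has weight $1$ in Taubes' count \cite{T2}. By \eqref{eq:small} and (S2),
\begin{equation}\label{eq:tag}
\SW(\s_\omega+qA_i)=\pm1 .
\end{equation}
Also, by \eqref{eq:small} and Lemma \ref{l:compact}, a generic $J$ near $J_p$ has exactly one interlocked pair in the classes $(A_1,A_2)$, and it is isotopic to $(C_1,C_2)$. Thus $n(X;A_1,A_2;\Gamma)\neq0$ and $n(X'';A_1,A_2;\Gamma'')\neq0$.

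Now suppose that $X'$ is a descendant of $X$. By Proposition \ref{p:invariant} and Theorem \ref{thm:persist}, the classes $A_1,A_2$ can be followed through every step, and their count remains non-zero. By (S3), equation \eqref{eq:tag} also persists, since these spin$^c$ structures have formal dimension zero throughout. We arrive at classes $E_1,E_2\in H_2(X')$ with
\[
n(X';E_1,E_2;\Gamma)\neq0,\qquad\SW(\s_\omega+qE_i)\neq0 .
\]
By (S1), $\omega_p(E_i)\leq\kappa/q<\hbar$. For a sequence of generic almost complex structures on $X'$ converging to $J_p$, choose interlocked pairs in the classes $(E_1,E_2)$ with group $\Gamma$. By \eqref{eq:small} their limits are supported on $C_1\cup C_2$. By Lemma \ref{l:compact} they are eventually isotopic to this pair, in one order or the other. So $\Gamma\cong\Gamma'$, contradicting \eqref{eq:different}. The same argument applies with $X''$ in place of $X$.

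Finally, $X'$ and $X''$ are both unions of $X\setminus P$ and $W$. Their gluing maps differ by the contactomorphism of $Y$ induced by $\beta$. This map acts trivially on $H_1(Y)$, which is generated by the boundary curves of $\Sigma$. It fixes the spin$^c$ structure of the contact structure, so it fixes every spin$^c$ structure on $Y$. For either manifold, $H_2$ consists of the pairs of relative classes on the two pieces whose boundaries match, and a spin$^c$ structure is a pair of spin$^c$ structures which agree on $Y$. We obtain an isometry of intersection forms and a compatible bijection of spin$^c$ structures. The bijection preserves the Seiberg--Witten invariants by (S3), and the isometry is induced by a homeomorphism by Freedman's theorem \cite{F}.
\end{proof}

\begin{remark}
We can arrange that the homeomorphism type of $X'$ is reached from $X$ by rational blow-downs. The star surgery lowers $b_2^-$ by $16$. In Proposition \ref{p:realize}, add sixteen singular fibers, each having as vanishing cycles the four boundary curves of a four-holed sphere in $F'$. Each contains a $(-4)$-sphere. Rationally blowing these down amounts to lantern substitutions on curves in $\ker\rho$, so the result is still simply connected. If $X$ is first blown up once to make all intersection forms odd, that result is homeomorphic to $X'$.
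\end{remark}

\begin{remark}
The count $n$ is an invariant of the symplectic deformation class, and we do not know whether $X'$ and $X''$ are diffeomorphic. Theorem \ref{thm:persist} is proved in one direction only, so the sequences in Theorem \ref{thm:main} do not include rational blow-ups. Since interlocked pairs require $b_2^+>1$, the method does not apply to the exotic rational surfaces of \cite{KS}.
\end{remark}

\begin{thebibliography}{ABKP}

\bibitem[ABKP]{ABKP} J. Amor\'os, F. Bogomolov, L. Katzarkov and T. Pantev, \emph{Symplectic Lefschetz fibrations with arbitrary fundamental groups}, J. Differential Geom. 54 (2000).

\bibitem[AW]{AW} E. Artal Bartolo and J. Wahl, \emph{Fundamental group of rational homology disk smoothings of surface singularities}, J. Singul. 24 (2022).

\bibitem[BK]{BK} S. Baldridge and P. Kirk, \emph{A symplectic manifold homeomorphic but not diffeomorphic to $\CP\#3\overline{\CP}$}, Geom. Topol. 12 (2008).

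\bibitem[Ba]{Ba} R. \.I. Baykur, \emph{Planar contact 3-manifolds with infinitely many Stein fillings}, arXiv:2607.21303.

\bibitem[BO]{BO} M. Bhupal and B. Ozbagci, \emph{Symplectic fillings of lens spaces as Lefschetz fibrations}, J. Eur. Math. Soc. 18 (2016).

\bibitem[Bi]{Bi} E. Bishop, \emph{Conditions for the analyticity of certain sets}, Michigan Math. J. 11 (1964).

\bibitem[CP]{CP} H. Choi and J. Park, \emph{A topological characterization of symplectic fillings of Seifert 3-manifolds}, arXiv:2207.12663.

\bibitem[FS1]{FS1} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth 4-manifolds}, J. Differential Geom. 46 (1997).

\bibitem[FS2]{FS2} R. Fintushel and R. Stern, \emph{Nondiffeomorphic symplectic 4-manifolds with the same Seiberg--Witten invariants}, arXiv:math/9811019.

\bibitem[F]{F} M. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982).

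\bibitem[GM]{GM} D. Gay and T. Mark, \emph{Convex plumbings and Lefschetz fibrations}, J. Symplectic Geom. 11 (2013).

\bibitem[GS]{GS} D. Gay and A. Stipsicz, \emph{Symplectic surgeries and normal surface singularities}, Algebr. Geom. Topol. 9 (2009).

\bibitem[G1]{G1} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).

\bibitem[G2]{G2} R. Gompf, \emph{Locally holomorphic maps yield symplectic structures}, Comm. Anal. Geom. 13 (2005).

\bibitem[KS]{KS} \c{C}. Karakurt and L. Starkston, \emph{Surgery along star-shaped plumbings and exotic smooth structures on 4-manifolds}, Algebr. Geom. Topol. 16 (2016).

\bibitem[Ko]{Ko} M. Korkmaz, \emph{Low-dimensional homology groups of mapping class groups: a survey}, Turkish J. Math. 26 (2002).

\bibitem[KLT]{KLT} \c{C}. Kutluhan, Y.-J. Lee and C. H. Taubes, \emph{HF $=$ HM, I--V}, Geom. Topol. 24 (2020).

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

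\bibitem[M]{M} M. Michalogiorgaki, \emph{Rational blow-down along Wahl type plumbing trees of spheres}, Algebr. Geom. Topol. 7 (2007).

\bibitem[N]{N} A. N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. 9 (2005).

\bibitem[OS]{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

\bibitem[P]{P} J. Park, \emph{Seiberg--Witten invariants of generalised rational blow-downs}, Bull. Austral. Math. Soc. 56 (1997).

\bibitem[PS]{PS} O. Plamenevskaya and L. Starkston, \emph{Unexpected Stein fillings, rational surface singularities and plane curve arrangements}, Geom. Topol. 27 (2023).

\bibitem[R]{R} M. Rabin, \emph{Recursive unsolvability of group theoretic problems}, Ann. of Math. 67 (1958).

\bibitem[St1]{St1} L. Starkston, \emph{Symplectic fillings of Seifert fibered spaces}, Trans. Amer. Math. Soc. 367 (2015).

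\bibitem[St2]{St2} L. Starkston, \emph{Comparing star surgery to rational blow-down}, arXiv:1407.3293.

\bibitem[SSW]{SSW} A. Stipsicz, Z. Szab\'o and J. Wahl, \emph{Rational blowdowns and smoothings of surface singularities}, J. Topol. 1 (2008).

\bibitem[Sy]{Sy} M. Symington, \emph{Generalized symplectic rational blowdowns}, Algebr. Geom. Topol. 1 (2001).

\bibitem[T1]{T1} C. H. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995).

\bibitem[T2]{T2} C. H. Taubes, \emph{Counting pseudo-holomorphic submanifolds in dimension 4}, J. Differential Geom. 44 (1996).

\bibitem[T3]{T3} C. H. Taubes, \emph{Seiberg--Witten and Gromov invariants for symplectic 4-manifolds}, International Press, 2000.

\bibitem[T4]{T4} C. H. Taubes, \emph{The structure of pseudo-holomorphic subvarieties for a degenerate almost complex structure and symplectic form on $S^1\times B^3$}, Geom. Topol. 2 (1998).

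\end{thebibliography}

\end{document}
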